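# Pairing threshold and two-superfluid phase of soft-core bosons in one-dimensional Hubbard models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two species of hard-core bosons on a chain bind into pairs at any attraction, and only the pairs carry superflow. Numerical work has suggested that soft-core bosons behave in the same way. We show that pair-only superfluidity does not extend to them in general. Near the hard-core limit we calculate the pairing threshold through second order in the inverse intraspecies repulsion. The leading term is half the value in the literature, and the result accounts for the pairing seen numerically inside the predicted unpaired region. We then prove, without field theory, that the unpaired phase exists. For every finite repulsion and every attraction short of collapse, the ground state at sufficiently high filling has a positive definite Drude weight tensor, quasi-long-range single-particle order and no single-particle gap.

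**Introduction:** In a mixture of two superfluids, the flow of one component entrains the other [1]. Attraction can make the entrainment complete, leaving a pair superfluid (PSF) with no counterflow stiffness [2]. Grémaud and Batrouni [3] gave numerical evidence that this happens at every attraction for fermions and hard-core bosons in one dimension, with an exponentially large pair size at weak coupling.

For soft-core bosons the situation has been unsettled. Luttinger liquid theory predicts two superfluids at weak attraction, separated from the PSF by a Berezinskii–Kosterlitz–Thouless (BKT) transition [4,5]. Hu *et al.* [5] gave a leading-order formula for the threshold. Reference [3], however, found pairing well inside the predicted unpaired region. It left open whether that region exists and called for a revised analysis. Tensor network results were interpreted in terms of a finite threshold [6], but the question was later still described as unclear [7]. Simulations cannot easily decide it, because a pair larger than the system looks like two free particles.

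We obtain two results. The first is the threshold through second order, Eq. (8). It rests on systematic perturbation theory and the standard sine-Gordon description of the transition, and is not a mathematical proof. The second is a rigorous theorem establishing the two-superfluid phase at high filling. To our knowledge, neither was available before.

**Model and methods:** On a ring of $L$ sites we consider

$$H=-t\sum_{x,\sigma}(b^\dagger_{x\sigma}b_{x+1,\sigma}+{\rm h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow}+U_0\sum_{x,\sigma}n_{x\sigma}(n_{x\sigma}-1),\tag{1}$$

with $t,U_0>0$ and $N_\uparrow=N_\downarrow=N=\rho L$. This is the normalization of Ref. [3]. The system collapses for $U<-2U_0$.

Let $E(N_\uparrow,N_\downarrow)$ be the ground state energy. The diagnostics of pairing are the Green function $G_\sigma(r)=\langle b^\dagger_{x+r,\sigma}b_{x\sigma}\rangle$, the gap

$$\Delta=E(N+1,N)+E(N-1,N)-2E(N,N),$$

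and the Drude weight tensor

$$D_{\sigma\sigma'}=\frac{L}{2t}\frac{\partial^2E}{\partial\Phi_\sigma\partial\Phi_{\sigma'}}\bigg|_{\Phi=0}=\lim_{\beta\to\infty}\frac{L\langle W_\sigma W_{\sigma'}\rangle}{2t\beta}.\tag{2}$$

Here $\Phi_\sigma$ are phase twists and $W_\sigma$ are winding numbers [8]. In a PSF, $G_\sigma$ decays exponentially over a length $\xi$. As $L\to\infty$, $\Delta$ stays positive and the counterflow weight $D^{\rm A}=D_{\uparrow\uparrow}+D_{\downarrow\downarrow}-2D_{\uparrow\downarrow}$ vanishes.

For the threshold we evaluate analytically the level-crossing criterion of Nomura and Kitazawa [9]. For the theorem we treat the world lines as an integer height field. Roughness of such fields was first proved by Fröhlich and Spencer [10]; see [11,12] for later developments. Those theorems do not cover our weights, which are inhomogeneous and vanish at negative occupation. We give a direct proof that borrows the two-sided deformation of Mermin–Wagner arguments [13] and the hierarchy of isolated defects that goes back to Gács (see [14]).

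**Results:** We begin close to the hard-core limit.

*The threshold.* Fix $0<\rho<1$ and put $t=1$, $k_F=\pi\rho$, $s_F=\sin k_F$ and $c_F=\cos k_F$. Let $E_\pi$ be the lowest energy at $(N,N)$ with $\Phi_\uparrow=-\Phi_\downarrow=\pi$, and define

$$X=L\,[E_\pi-E(N+1,N-1)].$$

At the BKT point these two levels belong to one multiplet of an emergent SU(2) symmetry. Hence $X=0$ there, up to inverse powers of $L$ [9]. We compute $X$ through second order in $U$ and $1/U_0$. There are three contributions.

(i) *Terms independent of $U$.* For one species, the Bethe wave function of Refs. [15] satisfies the Schrödinger equation except where three or more particles share a site. The residual there is $O(U_0^{-1})$ and the true amplitude is $O(U_0^{-2})$, so its energy is correct through order $U_0^{-2}$.

To this order the phase shift $2\arctan[(\sin k-\sin k')/U_0]$ can be linearized. The Bethe equations become

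$$k+\lambda\sin k=q+\frac{\Phi}{L}+\frac{2}{U_0L}\sum_{k'}\sin k',\qquad\lambda=\frac{2\rho}{U_0},$$

with $q$ uniformly spaced in $[-k_F,k_F]$. At $\Phi=0$, summing $-2\cos k$ gives the energy per site

$$e(\rho)=-\pi^{-1}\left[2s_F+\lambda(k_F-s_Fc_F)-\lambda^2s_F^3\right].$$

Define $Q$ by $Q+\lambda\sin Q=k_F$. A twist shifts the right-hand side of the Bethe equations by $Z\Phi/L$, where $Z^{-1}=1-2\sin Q/(\pi U_0)$. Therefore

$$X_{\rm i}=\frac{2\pi Z^2\sin Q}{1+\lambda\cos Q}-e''(\rho)=\frac{16s_F^2}{U_0}\left[1+\frac{s_F-6k_Fc_F}{\pi U_0}\right].\tag{3}$$

(ii) *Terms linear in $U$.* At twist $\pi$, each species has two ground states $|\pm\rangle$ with momenta $\pm k_F$. In the span of $|+,-\rangle$ and $|-,+\rangle$, the interspecies interaction has eigenvalues $U(N^2\pm\mathcal F^2)/L$, where $\mathcal F=L|\langle-|n_0|+\rangle|$. The level $E(N+1,N-1)$ shifts by $U(N^2-1)/L$. For attraction, then, $X_{\rm ii}=U(1+\mathcal F^2)$.

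Eliminating double occupancy gives Jordan–Wigner fermions [16] with the interaction

$$-U_0^{-1}\sum_x(f^\dagger_{x+1}-f^\dagger_{x-1})\,n_x\,(f_{x+1}-f_{x-1}).$$

Its antisymmetrized matrix elements are

$$-\frac{4}{U_0L}(\sin k_1-\sin k_2)(\sin k_3-\sin k_4).\tag{4}$$

The first correction to $\mathcal F$ comes from the scattering $(k_F,p-k_F)\to(-k_F,p+k_F)$ and its mirror image. The energy denominator is $4s_F\sin p$, with $p\in2\pi\mathbb Z/L$ and $0<p<2\min(k_F,\pi-k_F)$. Thus

$$\mathcal F=1-\frac{4}{U_0s_FL}\sum_p\left(s_F^2-\sin^2\frac p2\right)\cot\frac p2=1-\frac{4s_F}{\pi U_0}\left(\mathcal L-\frac12\right).\tag{5}$$

Here $\mathcal L=\ln(e^{\gamma_E}Ls_F/\pi)$ and $\gamma_E$ is Euler's constant.

(iii) *The $U^2$ term.* We may now take $U_0=\infty$. The two levels are then the singlet and triplet formed by two Hubbard fermions at $\pm k_F$ above a closed shell. Their splitting is twice the effective matrix element between $|+,-\rangle$ and $|-,+\rangle$. At second order, the intermediate states contain two particles or two holes at $(k,-k)$, so

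$$X_{\rm iii}=-\frac{U^2}{L}\sum_{k\ne\pm k_F}\frac1{2|\cos k-c_F|}=-\frac{U^2\mathcal L}{\pi s_F}.\tag{6}$$

The three contributions add to

$$X=X_{\rm i}+2U+\frac{4s_FU}{\pi U_0}-\frac{U\mathcal L}{\pi s_F}\left(U+\frac{8s_F^2}{U_0}\right).\tag{7}$$

The logarithms from Eqs. (5) and (6) cancel at the leading-order zero of $X$. The criterion requires this cancellation, so it checks the calculation. Solving $X=0$ and restoring $t$ gives

$$\boxed{\,U_c=-\frac{8t^2\sin^2\pi\rho}{U_0}\left[1-\frac{t}{U_0}\left(\frac{\sin\pi\rho}{\pi}+6\rho\cos\pi\rho\right)+O\!\left(\frac{t^2}{U_0^2}\right)\right].}\tag{8}$$

The intraspecies coupling of Ref. [5] is our $2U_0$, so its Eq. (20) reads $U_c=-16t^2\sin^2(\pi\rho)/U_0$. This is twice our leading term. The couplings and separatrix stated in that paper in fact lead to the coefficient 8 as well.

For the parameters of Ref. [3], namely $t=1$, $U_0=10$ and $\rho=1/3$, Eq. (8) gives $U_c\approx-0.52$. The value used there was $-2.4$. The pairing observed at $U=-1.5$ therefore lies well inside the PSF.

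*The pair size.* The marginal couplings of the relative mode obey $dy_z/dl=-y_\perp^2$ and $dy_\perp/dl=-y_zy_\perp$ [17]. By Eq. (4), their initial values at leading order are $y_\perp=U/\pi v$ and $y_z=(U-2U_c)/\pi v$, with $v=2ts_F$. Integrating to strong coupling at constant $y_\perp^2-y_z^2$ gives, for $U<U_c$ and to leading order in the exponent,

$$\ln\xi\simeq\frac{\pi v}{\sqrt{U_c(U-U_c)}}\arcsin\sqrt{\frac{U_c}{U}}.\tag{9}$$

As $U_c\to0$ this becomes the hard-core law $\pi v/|U|$. With the leading-order $U_c=-0.6$, it gives 5.1 for soft-core bosons at $U=-1.5$, compared with 5.4 for hard-core bosons at $U=-1$. These two pair sizes should thus be similar, and Ref. [3] reports about 100 sites for both.

*The two-superfluid phase.* The rest of the paper uses none of the above approximations.

**Theorem.** Given $\delta,\eta\in(0,1)$, there are constants $C_*,c_*>0$ with the following property. If

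$$|U|\le2(1-\delta)U_0,\qquad\rho\ge C_*\left(\frac{U_0}{t}+\frac{t}{U_0}\right),$$

then for all even $L\ge C_*$ and $1\le r\le L/20$,

$$D\ge c_*\rho\,\mathbb 1,\qquad G_\sigma(r)\ge c_*\rho\,r^{-\eta},\qquad\Delta\le C_*t\rho\,\frac{\ln L}{L}.\tag{10}$$

In particular $D^{\rm A}\ge2c_*\rho$, and all three signatures of pairing are absent.

The proof has five steps. Steps 1 and 2 show that the world-line weights vary slowly outside a sparse set. Step 3 makes the heights continuous, except at sparse pins that remember their integer nature. Step 4 removes the pins scale by scale. Step 5 then inserts windings and open world lines by smooth deformations.

Put $\tilde n=n-\rho$ and $\nu=(t\rho/U_0)^{1/2}$. Both $\nu$ and $\rho/\nu$ are at least $\sqrt{C_*}$, so $t\le U_0\nu\le t\rho$. Constants $C$ depend at most on $\delta$. The parameters introduced below are fixed in the order $m,M,\varepsilon,\Lambda,C_*$.

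*Step 1: density fluctuations.* Adding a constant and a multiple of the particle number to $H$ changes none of the quantities in Eq. (10). We may therefore write

$$H=t\sum_{x,\sigma}(b_{x\sigma}-b_{x+1,\sigma})^\dagger(b_{x\sigma}-b_{x+1,\sigma})+\sum_xv_x,$$

$$v_x=U_0\sum_\sigma\tilde n_{x\sigma}^2+U\tilde n_{x\uparrow}\tilde n_{x\downarrow}\ge\delta U_0\sum_\sigma\tilde n_{x\sigma}^2.$$

Let $E_0=E(N,N)$.

**Lemma 1.** In the sector $(N,N)$, every set $A$ of sites satisfies

$$U_0\sum_{x\in A,\sigma}\tilde n_{x\sigma}^2\le C(H-E_0+t\rho|A|).\tag{11}$$

*Proof.* A Fock state with nearly equal occupations gives $E_0\le Ct\rho L$. Consider any sector with ground state energy at most $E_0$. Its ground state $\Psi$ is positive and translation invariant by the Perron–Frobenius theorem, so $\langle\tilde n_{x\sigma}^2\rangle\le C\nu^2$.

The trial states $b^\dagger_{x\sigma}\Psi$ and $b_{x\sigma}\Psi$ raise the energy by $\langle b[H,b^\dagger]\rangle/\langle bb^\dagger\rangle$ and $\langle b^\dagger[H,b]\rangle/\langle b^\dagger b\rangle$. By Cauchy–Schwarz, each is at most $2t+CU_0\nu$. Now move one particle at a time towards $(N,N)$, stopping when the energy reaches $E_0$. This shows that, in every sector,

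$$E(N_\uparrow,N_\downarrow)\ge E_0-CU_0\nu\sum_\sigma|N_\sigma-N|.\tag{12}$$

Take any state in the sector $(N,N)$. Write $\mathcal E=\langle H\rangle-E_0$ and $Q_A=\sum_{x\in A,\sigma}\langle\tilde n_{x\sigma}^2\rangle$. Trace out $A$ and refill each of its sites with $\lfloor\rho\rfloor$ particles of each species. Applying Eq. (12) to the resulting state gives

$$\delta U_0Q_A\le\mathcal E+Ct\rho|A|+CU_0\nu\sum_{x\in\bar A,\sigma}\langle|\tilde n_{x\sigma}|\rangle\le\mathcal E+C't\rho|A|+\tfrac16\delta U_0Q_{\bar A},$$

where $\bar A$ is $A$ together with its neighbors. Choose a nonempty $A$ maximizing $Q_A/(\mathcal E+t\rho|A|)$. Since $|\bar A|\le3|A|$, we have $Q_{\bar A}\le3Q_A$. The last term can then be absorbed on the left, which bounds the maximum. ∎

Using $2\nu|\tilde n|\le\tilde n^2+\nu^2$ and the smallness of $\nu/\rho$, we deduce that for $0\le\alpha\le20$,

$$U_0\nu\sum_{A,\sigma}|\tilde n|\le C(H-E_0+t\rho|A|),\qquad\alpha t\sum_{A,\sigma}n\le H-E_0+C\alpha t\rho|A|.\tag{13}$$

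*Step 2: slowly varying weights.* Expand ${\rm Tr}\,e^{-\beta H}$ in continuous-time occupation histories, which have nonnegative weights. Measure time in units of $\tau=\Lambda/(t\rho)$, and let $\beta/\tau$ be a large multiple of $4L$.

Call the square $[x,x+1]\times[j,j+1]$ a *cell* if $x+j$ is even, and a *face* otherwise. Distances between squares are Euclidean distances between their centers. Each corner $(x,j)$ is a *leg*. It belongs to two cells, and has one face on its left and one on its right. For a function $g$ on faces, put $\partial g=g({\rm right})-g({\rm left})$ on each leg. This flow is conserved at every cell.

Condition on the entire $\downarrow$ history and on all $\uparrow$ jumps that occur in faces. Sum over the $\uparrow$ jumps inside cells. The remaining variables are the $\uparrow$ occupations $k$ on the legs. They form an integer flow with prescribed divergence and weight $\prod_cw_c(k_c)$, where $k_c$ lists the four legs of cell $c$. Impossible histories have weight zero.

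To treat Green functions, choose a site and a time in each of two source cells near time $\beta/2$. In the sector $q=1$, insert $b_\uparrow^\dagger/\sqrt\rho$ at the first and $b_\uparrow/\sqrt\rho$ at the second. For $q=-1$ interchange them, and for $q=0$ insert nothing. Let $Z_q$ be the total weight of sector $q$. All constructions below act on the sum of the three sectors, while probabilities refer to $q=0$.

Call integer leg values *admissible* if their divergence is that of one of these sectors. Call a cell *flat* if $w_c(k')\ge(1-\varepsilon)w_c(k_c)$ for all admissible $k'$ with $|k'-k_c|_\infty\le2M+2$.

**Lemma 2.** Given $M$ and $\varepsilon$, one can choose $\Lambda$ and then $C_*$ so that, for large $\beta$,

$$\Pr(\text{no cell of }A\text{ is flat})\le\varepsilon^{|A|}$$

for every set $A$ of cells spanning at most half the time circle.

*Proof.* For a cell $c$, define three quantities:

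- $Y_c$, the number of jumps of either species that touch its two sites;
- $J_c$, the net number of rightward $\uparrow$ jumps inside it;
- $V_c$, the time average of $\sum|\tilde n|$ over its sites and both species.

Inserting the exponential of a sum of these quantities replaces $H$, in each time slab, by a modified operator $H'$. We have $\|e^{-\tau H'}\|\le e^{-\tau\min{\rm spec}\,{\rm Re}H'}$, where ${\rm Re}$ denotes the Hermitian part. The factor $e^{\sum Y_c}$ multiplies hoppings by at most $e^2$. The factor $e^{\alpha J_c}$ multiplies the Hermitian part of one hopping by $\cosh\alpha$. Using $b_x^\dagger b_y+{\rm h.c.}\le n_x+n_y$ and Eq. (13), we obtain

$$\langle e^{\sum_AY_c}\rangle\le2e^{C\Lambda|A|},\qquad\langle e^{\pm\sum_AJ_c/\sqrt\Lambda}\rangle\le2e^{C|A|},\qquad\langle e^{\Lambda\sum_AV_c/(C\nu)}\rangle\le2e^{C\Lambda|A|}.$$

The factor 2 bounds ${\rm Tr}\,e^{-\beta(H-E_0)/2}$ from the unmodified times.

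Fix a large $B=B(\delta)$ and consider the conditions

$$Y_c\le B\Lambda,\qquad|J_c|\le\Lambda^{2/3},\qquad V_c\le B\nu.\tag{14}$$

If every cell of $A$ violates them, at least a quarter of the cells violate the same one-sided inequality. Chebyshev's inequality and a sum over subsets bound this probability by $\varepsilon^{|A|}$ for large $\Lambda$.

It remains to show that Eq. (14) implies flatness. Keep $\Lambda$ fixed and let $\nu\to\infty$ and $\rho/\nu\to\infty$. Consider a history with legs $k'$ and $p$ internal jumps. Each bosonic square root, divided by $\sqrt\rho$, tends to 1. The diagonal action differs from a bounded, history-independent value by $O(\nu^{-1}+\rho^{-1})$. All occupations are below $3\rho$, so the sum over histories is dominated by a multiple of $\sum_p(6\Lambda)^p/p!$. Hence, uniformly,

$$w_c(k')/w_c(k_c)\to I_{J'}(2\Lambda)/I_{J_c}(2\Lambda),$$

where $I_J=I_{-J}$ is the modified Bessel function and $|J'-J_c|\le4M+5$. For $J\ge1$,

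$$0\le I_{J-1}-I_J\le I_{J-1}-I_{J+1}=(J/\Lambda)I_J.$$

The limiting ratio therefore exceeds $1-\varepsilon/2$ for large $\Lambda$. ∎

*Step 3: continuous heights with pins.* Draw independent uniform variables $\theta\in[0,1)$ on the faces and set $y=k+\partial\theta$. From now on, regard $\theta$ modulo 1. For each cell, independently draw $\zeta_c\in[-M,M]^4$ with density

$$\omega(\zeta)=\prod_{e=1}^4M^{-1}\cos^2(\pi\zeta_e/2M),$$

and record $z_c=y_c-\zeta_c$.

Let $\underline w_c(z_c)$ be the minimum of $w_c$ over admissible values within sup-distance $M+1$ of $z_c$. *Accept* the cell if an independent uniform variable is below $\underline w_c(z_c)/w_c(k_c)$. An accepted cell has weight $\underline w_c(z_c)\,\omega(y_c-z_c)$, which involves $k$ only through $y$.

Each rejected cell is *frozen*, meaning that we record $y$ on its legs. It is also *pinned*, meaning that we record $\theta$ on its four adjacent faces. Call a cell *suspect* if it is not flat or its uniform variable exceeds $1-\varepsilon$. Every rejected cell is suspect. The suspect set is independent of the $\zeta$'s, and contains a set $A$ as in Lemma 2 with probability at most $(2\varepsilon)^{|A|}$.

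For frozen cells $F$ and pinned cells $P$, let $\Gamma(F,P)$ be the additive group of pairs $(y,\theta)$ such that:

- $y=\partial\theta$ modulo 1;
- $y$ has zero flux at time zero, and is conserved except for opposite integer charges $\pm q$ at the sources;
- $y=0$ on the legs of $F$, and $\theta=0$ on the faces of $P$.

The map $(k,\theta)\mapsto(y,\theta)$ sends counting measure times Lebesgue measure to Haar measure. We thus have the following property, which will be preserved throughout.

**(P)** Given the recorded data, $(y,\theta)$ ranges over a coset of $\Gamma(F,P)$. Its density with respect to Haar measure is proportional to $1_{|q|\le1}\prod_{c\notin F}\omega(y_c-z_c)$.

Freezing further cells, chosen from the recorded data, preserves (P).

For a flow $d$ vanishing on the legs of $F$, define

$$f(s)=\prod_{c:\,d_c\ne0}\omega(\zeta_c+sd_c),\qquad S(d)=\sum_c\sum_{e\in c}\frac{\pi^2d_e^2}{M^2\cos^2(\pi\zeta_{c,e}/2M)}.$$

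Each inverse squared cosine has mean 2. If no term of $S$ exceeds 1, each cosine keeps at least half its value for $|s|\le1$. In that case

$$(\ln f)''\ge-2S\ \text{ on }[-1,1],\qquad f(1)f(-1)\ge e^{-2S}f(0)^2.\tag{15}$$

**Lemma 3.** Let the faces of $I\subset P$ be connected through frozen legs. Let $g$ equal 1 on these faces and 0 on those of $P\setminus I$. Suppose $d=\partial g$ is nonzero and vanishes on frozen legs. Let $\mathcal B$ contain every cell with $d_c\neq0$.

There is a random operation that preserves (P), freezes $\mathcal B$, and changes $y$ only by a multiple of $d$. Given the current configuration, it removes $I$ from $P$ with probability at least $1-S(d)$.

*Proof.* Put $\gamma_s=(sd,\,sg\bmod1)$. The group $\Gamma(F,P\setminus I)$ is generated by $\Gamma(F,P)$ and the $\gamma_s$. Moreover, $\gamma_s\in\Gamma(F,P)$ exactly when $s$ is an integer.

Write the configuration as $\chi+\gamma_s$, with the flow of $\chi$ orthogonal to $d$. The pins in $I$ restrict $s$ to a set $a(\chi)+\mathbb Z$ and place no restriction on $\chi$. Haar measure becomes Haar measure in $\chi$ times counting measure in $s$.

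Let $f_\chi(s)$ be the product of the weights that vary along this line, and set

$$T(a)=\sum_{s\in a+\mathbb Z}f_\chi(s),\qquad T_*=\inf_aT(a).$$

The number $T_*$ depends only on the flow of $\chi$ in $\mathcal B$. Define $\kappa(s)\in[0,1]$ by

$$\kappa(s)f_\chi(s)=\inf_{0\le u<1}f_\chi(s-u)^{1-u}f_\chi(s+1-u)^u.$$

The inequality of arithmetic and geometric means gives $\sum_{a+\mathbb Z}\kappa f_\chi\le T(a-u)$ for every $u$. Therefore

$$\sum_{a+\mathbb Z}\kappa f_\chi\le T_*\le T(a).$$

Interpolating between $\kappa$ and 1 gives a success probability $\kappa'\ge\kappa$ with $\sum_{a+\mathbb Z}\kappa'f_\chi=T_*$.

Toss this coin and record the outcome. Replace the configuration by $\chi$ and freeze $\mathcal B$. On success, the summed weight is $T_*$, which is now a recorded constant. So (P) holds without the pins in $I$. On failure, also record the new $\theta$ on the faces of $I$. This fixes the weight $T(a)-T_*$, and (P) holds with those pins retained.

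Finally, if $S\le1$, Eq. (15) gives $\kappa\ge e^{-S/4}\ge1-S$ at the current configuration. ∎

This operation does not change the winding numbers or $q$. Every cell whose flow it changes becomes frozen, so unfrozen cells keep their original $\zeta_c$.

*Step 4: removing the pins.* For a large integer $m$, set

$$R_j=64^{m+j},\qquad\ell_0=100,\qquad\ell_{j+1}=R_j\ell_j,\qquad r_j=8^{m+j+1}\ell_j.$$

We run level $j$ only if $\ell_{j+1}\le L$. Let $P_j$ be the pinned set before that level. An *island* is a nonempty subset of $P_j$ with diameter at most $\ell_j$ and distance greater than $\ell_{j+1}/10$ from the rest of $P_j$.

Fix a maximal $\ell_j/100$-separated set of points $\mathcal N_j$. Give each island a center in $\mathcal N_j$ within distance $\ell_j/100$ of it. Level $j$ will freeze only discs of radius at most $r_j$ about these centers.

To construct deformations that respect frozen discs, we use a radial map $\pi_j$ about each center. It collapses the disc of radius $2r_j$ to a point, is the identity beyond radius $\ell_{j+1}/25$, and interpolates linearly in the radius. These regions are disjoint for different islands. The Lipschitz constant of $\pi_j$ is at most $(1-50r_j/\ell_{j+1})^{-1}$, and it moves points by at most $2r_j$.

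Let $\Pi_j=\pi_{j-1}\circ\dots\circ\pi_0$, with $\Pi_0$ the identity. For large $m$, the sum $\sum_jr_j/\ell_{j+1}$ is small. Hence $\Pi_j$ is 2-Lipschitz and moves points by at most $\ell_j/100$. It is constant on each disc frozen before level $j$, including the adjacent faces.

For an island with center $a$, first freeze the disc of radius $8\ell_j$. Then take $r=8^i\ell_j$ for $i=1,\dots,m+j$ in turn, and apply Lemma 3 until it succeeds. Choose for $\mathcal B$ the disc of radius $8r$. Choose for $g$ the function of $|\Pi_j(\cdot)-a|$ that falls linearly from 1 at $2r$ to 0 at $4r$.

The hypotheses of the lemma hold, because every rejected cell lies in an earlier frozen disc, in this island, or far outside $\mathcal B$. Also $|\partial g|\le2/r$, with support inside the annulus between radii $r$ and $8r$.

Let $\bar S$ be $S$ evaluated with $|d_e|=2/r$ on every cell of that annulus. Its mean is at most $C/M^2\le64^{-10}$ for large $M$. Implement the attempt with a fresh uniform variable attached to $(j,a,i)$, so that failure requires this variable to lie below $\bar S$. Call $a\in\mathcal N_j$ *unlucky* if this happens for all $m+j$ annuli. The annuli are disjoint, so the probability is at most $R_j^{-10}$.

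Define *bad* points recursively. A point of $\mathcal N_0$ is bad if a suspect cell lies within distance 1. A point of $\mathcal N_{j+1}$ is bad if, within distance $\ell_{j+1}/8$, there is either an unlucky point of $\mathcal N_j$ or a pair of bad points of $\mathcal N_j$ more than $0.4\ell_j$ apart.

Every point of $\mathcal N_j$ within $\ell_j/100$ of $P_j$ is bad, by induction. Indeed, a pin that survives level $j$ either belongs to a failed island or to no island. In the second case, there is another pin at distance between $\ell_j/2$ and $\ell_j/2+\ell_{j+1}/10$.

Badness at level $j$ involves only cells within distance $\ell_j/6$. Unfolding the recursion therefore writes it as a union of intersections of "suspect" and "unlucky" events with disjoint supports. The probability of each intersection is at most the product of the individual bounds. A union bound gives $\Pr({\rm bad})\le p_j$, where

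$$p_0=C\varepsilon,\qquad p_{j+1}=(CR_j^2p_j)^2+CR_j^{-8}.$$

For large $m$ and then small $\varepsilon$, induction gives $p_j\le R_j^{-6}$. Thus, for any fixed region of diameter at most $10\ell_{j+1}$,

$$\Pr(P_j\text{ meets the region})\le CR_j^{-4}.\tag{16}$$

The sum of these bounds over $j$ is as small as we wish for large $m$.

*Step 5: stiffness, Green function and gap.* First omit the sources. Choose $j$ with $\ell_j\le L<\ell_{j+1}$ and run the levels below $j$. Divide time into strips of height $4L$. In strip $i$, let $g_i$ rise linearly from 0 to 1 across the middle half, as a function of the time coordinate of $\Pi_j$.

If no pin touches the strip, then $(\partial g_i,\,g_i\bmod1)$, extended by zero, belongs to $\Gamma(F,P_j)$. Adding it changes $W_\uparrow$ by one unit. Since $|\partial g_i|\le2/L$, the corresponding $S$ has mean at most $C/M^2$. By Eq. (16), with probability at least $1/2$ the strip is free of pins and has $S\le1$.

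Condition on everything except the integer coordinates $s_i$ along these group elements. By (P), the $s_i$ are independent, and $W_\uparrow={\rm const}-\sum_is_i$.

If $S\le1$ at some value of $s_i$, Eq. (15) shows that a neighboring value has at least $1/e$ times its probability. The squared distances of two neighboring integers from the mean add to at least $1/2$. Summing over such values gives

$$(1+2e)\,{\rm Var}(s_i)\ge\tfrac12\Pr(S\le1)$$

under the conditional law. The mean conditional variance of $W_\uparrow$ is therefore at least $\beta/(104L\tau)$.

Our conditioning fixes $W_\downarrow$, and the species can be interchanged. For real $a_\uparrow,a_\downarrow$, it follows that

$$\big\langle(a_\uparrow W_\uparrow+a_\downarrow W_\downarrow)^2\big\rangle\ge\max_\sigma a_\sigma^2\,\frac{\beta}{104L\tau}.$$

Equation (2) now gives $D\ge\rho\,\mathbb 1/(416\Lambda)$.

Next take source cells centered at $a$ and $b$, at distance $R$ with $2\le R\le L/10$. Let $j$ be the largest index with $\ell_j\le R$, or zero if there is none, and run the levels below $j$. By Eq. (16), with probability at least $0.9$, every $P_i$ with $i\le j$ stays farther than $4\ell_{i+1}$ from both sources. On this event, $\Pi_j$ fixes neighborhoods of $a$ and $b$ and reduces distances to them by at most a factor 2.

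In a complex coordinate $w$, take the circle-valued function

$$\Theta(w)=\frac1{2\pi}\arg\frac{w-a}{w-b},$$

and cut it off to zero between distances $2R$ and $3R$ from $a$. Let $d_e$ be the increment of $\Theta\circ\Pi_j$ from the left face of leg $e$ to its right face. Then $(d,\Theta\circ\Pi_j)$ belongs to $\Gamma(F,P_j)$ and has $|q|=1$. It satisfies

$$|d_e|\le C/{\rm dist}(e,\{a,b\}).$$

Replace $|d_e|$ in $S$ by this deterministic bound. The mean of the resulting sum is at most $CM^{-2}\ln R$. A given term exceeds 1 with probability at most $C(M\,{\rm dist})^{-3}$, which is summable over the legs. For large $M$, there is thus an event $\mathcal G$ of probability at least $1/2$ on which the deformation exists and Eq. (15) holds with $S\le\eta\ln R$.

Translation preserves Haar measure, so (P) gives

$$Z_{\pm1}\ge Z_0\big\langle1_{\mathcal G}\,f(\pm1)/f(0)\big\rangle,$$

with the sign of the deformation chosen to match $q$. By Cauchy–Schwarz,

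$$Z_1Z_{-1}/Z_0^2\ge\tfrac14R^{-2\eta}.\tag{17}$$

For equal-time sources $r$ sites apart, choose the time slab so that $R$ is the even member of $\{r,r+1\}$. As $\beta\to\infty$, both ratios $Z_{\pm1}/Z_0$ tend to $G_\uparrow(r)/\rho$. Hence $G_\sigma(r)\ge\frac12\rho(r+1)^{-\eta}$.

For sources on the same site, separated by time $R\tau$, the spectral theorem bounds the limit of the left side of Eq. (17) by $(1+1/\rho)e^{-R\tau\Delta}$. Taking $R$ even and between $L/20$ and $L/10$ gives the bound on $\Delta$. This proves the theorem. ∎

**Conclusion:** Pairing at arbitrarily weak attraction is special to the hard-core limit. At large finite repulsion, a threshold appears and is given through second order by Eq. (8). Together with Eq. (9), this explains why the simulations of Ref. [3] found soft-core and hard-core bosons so similar.

We have also proved that the two-superfluid phase exists. It occurs at high filling for every finite repulsion and every attraction short of collapse, with a counterflow superfluid density that is a fixed fraction of the density. The theorem does not reach fillings below one. There the threshold rests on the perturbative calculation, and a rigorous proof remains open.
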